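\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\NL}{\mathsf{NL}}
\newcommand{\ConsIP}{\mathsf{oneway\mbox{-}IP}(\mbox{cons-space, cons-random-bits})}
\newcommand{\LogIP}{\mathsf{IP}_w(\mbox{log-space, cons-random-bits})}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{A short proof that constant-coin finite state verifiers\\ characterize $\NL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Say and Yakary{\i}lmaz that finite state verifiers with a constant number of random bits verify exactly the languages in $\NL$, and that logarithmic space and interaction add nothing to their power. One inclusion is read off directly from a Turing machine, without multihead automata. The other is a single simulation, which needs neither a bound on the length of the interaction nor loop detection. A separate argument shows that the error can be made arbitrarily small even when running forever counts as an error, answering a question of the same authors.
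\end{abstract}

\section{Introduction}\label{sec:intro}

Private coins greatly increase the ability of a finite automaton to check proofs \cite{CL89,DS92}. Say and Yakary{\i}lmaz \cite{SY14} determined what a constant number of such coins is worth. The languages whose certificates can be checked in this way are exactly those in $\NL$, and the class stays the same if the verifier may also use logarithmic space, talk back to the prover, and run forever on nonmembers. In this paper, we prove their theorem directly from the Turing machine definition of $\NL$.

The original proof obtains its verifiers from multihead finite automata. It rests on Hartmanis' simulation of logarithmic space by these automata \cite{Har72}, and on a further construction that makes them halt. Later accounts \cite{Gez19,GS22} take the same route. The converse has two stages in \cite{SY14}, as does its analogue for debates in \cite{DS12}. First, an argument about ensembles of configurations bounds the length of the interaction. Then the verifier is simulated on every coin string, using special markers and step counting to account for the runs that halt or loop.

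We avoid this machinery by two observations. A step of a logspace machine amounts to a fixed number of linear equations between numbers that fit on the input tape, and a single head can test such an equation by walking right and then left. In the converse, a nondeterministic machine can guess in advance which coin strings lead to acceptance, and need never look at the others.

Section \ref{sec:prelim} recalls the definitions, and Section \ref{sec:main} contains the whole proof. Section \ref{sec:error}, which is not needed for the characterization, settles a question of \cite{SY14} on error reduction. Section \ref{sec:open} mentions what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the model and notation of \cite{SY14}. A \emph{verifier} is a Turing machine with private fair coins, a work tape, and a two-way read-only input head. An input $x$ of length $n$ occupies squares $1,\ldots,n$, with end-markers on squares $0$ and $n+1$. The head starts on square $0$. A constant-space verifier is a finite automaton.

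The verifier may write a symbol (a \emph{question}) in a communication cell, where the prover replaces it with a symbol (an \emph{answer}) determined by $x$ and the conversation so far. Earlier answers are themselves determined by earlier questions, so on a fixed input \emph{a prover is just a function from sequences of questions to answers}. In a \emph{one-way} system, the answers form an infinite sequence that depends only on $x$. We call it the \emph{certificate}, and the verifier reads it from left to right. When we specify a finite certificate, its continuation is arbitrary.

A verifier for a language $L$ has \emph{error} $\varepsilon$ if
\begin{enumerate}
\item for each $x\in L$, some prover makes it accept with probability at least $1-\varepsilon$, and
\item for each $x\notin L$, it rejects with probability at least $1-\varepsilon$ against every prover.
\end{enumerate}
This is the \emph{strong} definition. The \emph{weak} definition asks in the second condition only that the acceptance probability be at most $\varepsilon$. \emph{Perfect completeness} means that the probability in the first condition is $1$.

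The classes $\mathsf{IP}(\cdots)$ and $\mathsf{IP}_w(\cdots)$ consist of the languages having verifiers with the listed resources and some error $\varepsilon<\frac12$, under the strong and the weak definition respectively. The prefix $\mathsf{oneway}$ indicates one-way systems. Bounds on space and random bits are worst-case bounds.

A language is in $\NL$ if its members are the inputs on which some fixed nondeterministic $O(\log n)$-space machine has an accepting branch. The only background result we use is a textbook normal form (see \cite{HU79}).

\begin{fact}\label{fact:normal}
Every language in $\NL$ is accepted by a nondeterministic Turing machine that halts in polynomial time on all branches, and visits at most $\lceil\log_2(n+2)\rceil$ cells of a single work tape, whose alphabet is $\{0,1\}^d$ for some $d$, with blank $0^d$.
\end{fact}

To obtain it, add a step counter, merge the work tapes, and pack a sufficiently large constant number of cells into one.

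\section{Constant-randomness verifiers and $\NL$}\label{sec:main}

We begin with the construction of verifiers. A \emph{checker} is a deterministic finite automaton that has one two-way input head and reads a certificate from left to right.

\begin{lem}\label{lem:checkers}
For every $L\in\NL$, there are finitely many checkers such that
\begin{enumerate}
\item if $x\in L$, some certificate makes all of them accept in polynomial time, and
\item if $x\notin L$, every certificate makes at least one of them reject.
\end{enumerate}
\end{lem}

\begin{proof}
Take a machine $N$ for $L$ as in Fact \ref{fact:normal}, and regard the scanned work symbol as part of its state. On each of the $d$ binary tracks of the work tape, read the bits to the left and to the right of the head as two numbers $y$ and $z$, with the least significant bits next to the head. A configuration is then a state and a tuple $u=(u_0,\ldots,u_{2d})$, where $u_0$ is the input head position. All entries are at most $n+1$, and initially all are $0$.

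By a \emph{move} we mean a transition of $N$ together with the work symbol scanned after it. There are finitely many moves. If the work head writes the bit $b$ on a track, steps right, and finds the bit $c$, then the new numbers of that track satisfy $y'=2y+b$ and $z=2z'+c$. A left step exchanges the roles of $y$ and $z$, and a stationary head preserves both. The entry $u_0$ changes by at most $1$. A move therefore prescribes, for each $i$, one equation
\begin{equation}\label{eq:step}
u_i=au_i'+b \qquad\text{or}\qquad u_i'=au_i+b,
\qquad\text{with } a\in\{1,2\},\ b\in\{0,1\}.
\end{equation}
From its starting state, the move leads from $u$ to a tuple $u'$ of nonnegative integers exactly when these equations hold and square $u_0$ carries the input symbol that the move requires.

The intended certificate lists the tuples $u^t$ and moves $\mu_t$ of an accepting computation:
\[
\enc{u^0}\,\mu_1\,\enc{u^1}\,\mu_2\cdots\mu_T\,\enc{u^T},
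\qquad\text{where }\enc{u}=1^{u_0}\#\,1^{u_1}\#\cdots 1^{u_{2d}}\#.
\]
There is one checker for each coordinate $i$ and each parity $e$. Every checker uses its finite control to verify the format, that $u^0=0$, and that each move starts in the state where the previous one ended (the first in the initial state).

At the steps $t\equiv e\pmod 2$, checker $(i,e)$ also tests equation $i$ of $\mu_t$. Starting from square $0$, it walks right one square per $1$ in block $i$ of $\enc{u^{t-1}}$. If $i=0$, it verifies that the square reached carries the symbol required by $\mu_t$. It then walks left while reading block $i$ of $\enc{u^t}$. For the first form in \eqref{eq:step}, it goes $b$ squares and then $a$ squares per $1$. For the second, it skips $b$ ones and then goes one square per $a$ ones. The equation holds if and only if this uses up the block exactly and ends on square $0$, where the head is ready for step $t+2$.

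A checker rejects as soon as a test fails or its head is about to leave the tape. Otherwise, it accepts at the end of $\enc{u^t}$ if $\mu_t$ entered an accepting state.

If $x\in L$, the intended certificate has polynomial length, and every checker accepts it, spending constant time per symbol. Conversely, suppose that no checker rejects a given certificate. Every block that is read is finite, since an infinite one would drive a head off the tape. Every step passes all its tests, so the certificate follows a computation of $N$ on $x$ for as long as it is read. Since $N$ has no infinite computation, the reading stops, and this happens only when $N$ accepts. Hence $x\in L$.
\end{proof}

The ingredients of this proof are classical. Coding a tape by two numbers goes back to Minsky \cite{Min67}, and checking odd and even steps separately to Hartmanis \cite{Har67} (see also \cite{BB74}). Condon and Lipton \cite{CL89} used certificates that list counter values in unary. The next step, which chooses a test at random and balances the two kinds of error by sometimes rejecting outright, is that of \cite{SY14} with lighter arithmetic.

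\begin{lem}\label{lem:lower}
$\NL\subseteq\ConsIP$.
\end{lem}

\begin{proof}
Repeat some of the checkers of Lemma \ref{lem:checkers} so that their number $k$ is a power of two. The verifier draws one of $4k$ equally likely outcomes. On $2k-1$ of them it rejects. On the other $2k+1$ it runs a checker, each checker being assigned at least two outcomes. A member is accepted on $2k+1$ outcomes, given the right certificate. A nonmember is rejected on at least $(2k-1)+2$ outcomes, given any certificate. The error is thus at most $\frac12-\frac1{4k}$.
\end{proof}

For the converse, we run deterministic copies of the verifier side by side, as in \cite{SY14}, but only those that are going to accept.

\begin{lem}\label{lem:upper}
$\LogIP\subseteq\NL$.
\end{lem}

\begin{proof}
Let $V$ be such a verifier for $L$, tossing at most $r$ coins. Fixing the coins to $\rho\in\{0,1\}^r$ gives a deterministic copy $V_\rho$. Since the error is below $\frac12$, we have $x\in L$ if and only if some prover makes more than half of the copies accept $x$.

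A nondeterministic machine $M$ guesses a set $A$ of more than half of the copies, and runs them in rounds. In round $j$, each copy in $A$ that has not yet accepted is run until it accepts or asks its $j$th question. (If it does neither, this branch of $M$ never accepts.) Then $M$ guesses the answers, subject to one rule:
\begin{center}
\emph{copies whose first $j$ questions coincide receive the same $j$th answer.}
\end{center}
To enforce the rule, $M$ keeps one bit for each pair of copies, recording whether their questions have differed yet. It accepts when all copies in $A$ have accepted. There are at most $2^r$ copies, so $M$ uses logarithmic space.

If some prover makes a majority accept, then $M$ accepts by guessing that majority and that prover's answers. Conversely, on an accepting branch of $M$, the rule says that the answers given are a function of the sequences of questions asked. Any extension of this function to all sequences is a prover that makes every copy in $A$ accept. So $M$ accepts exactly $L$.
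\end{proof}

These lemmas give the characterization in full.

\begin{thm}[Say and Yakary{\i}lmaz \cite{SY14}]\label{thm:main}
\begin{align*}
\NL&=\ConsIP\\
   &=\LogIP.
\end{align*}
\end{thm}

\begin{proof}
A one-way verifier may be assumed always to ask the same question, and then every prover acts as a certificate. Also, the strong definition implies the weak one. So the first class on the right is contained in the second, and Lemmas \ref{lem:lower} and \ref{lem:upper} close the cycle of inclusions.
\end{proof}

\section{Verifiers with small error}\label{sec:error}

Under the weak definition, the error can be reduced by repetition, just as in \cite{SY14}. Let $W$ be the verifier that runs $R$ checkers in succession, each drawn uniformly and independently from the $k$ checkers above. It rewinds its input head between them, and accepts if all of them accept. Given $R$ copies of the intended certificate, $W$ accepts a member with probability $1$ in polynomial time. It accepts a nonmember with probability at most $(1-1/k)^R$. It can run forever, but only by reading infinitely many symbols.

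Say and Yakary{\i}lmaz asked whether arbitrarily small error is also possible under the strong definition. Gezer and Say \cite{GS22} achieved this for the languages of linear-time multihead automata, and Gezer \cite{Gez26} achieved it in a model with an additional, opposing prover. We know of no earlier solution for all of $\NL$ with a single prover. From \cite{GS22} we borrow the idea of usually watching a timer and only rarely checking the computation. The new point is to use many timers, of which a certificate can fool only a few at once. Their periods come from G\"odel's construction of coprime numbers \cite{God31}.

\begin{thm}\label{thm:error}
For every $L\in\NL$ and $0<\varepsilon<\frac12$, there is a one-way, constant-space, constant-randomness verifier for $L$ with perfect completeness and error $\varepsilon$ under the strong definition. Given a correct certificate, it accepts in polynomial time.
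\end{thm}

\begin{proof}
Choose $R$ so that $W$ accepts nonmembers with probability at most $\varepsilon$. Choose an integer $h$ so that the intended certificates of $W$ are shorter than $(n+2)^h$ for all $n$, and a power of two $K\ge h/\varepsilon$. Put
\[
m_j=1+j\cdot K!\cdot(n+1)\qquad(1\le j\le K).
\]
These numbers are pairwise coprime: a prime dividing $m_i$ and $m_j$ with $i<j$ divides $jm_i-im_j=j-i$, hence $K!$, whereas $m_i\equiv1\pmod{K!}$. Each is at least $n+2$, so a positive integer below $(n+2)^h$ is divisible by fewer than $h$ of them. A finite automaton can count certificate symbols modulo $m_j$. It sweeps its head across the input $j\cdot K!$ times at one square per symbol, pauses for one symbol, and repeats.

The new certificate consists of $K$ segments, each ended by the symbol \$. In each segment, the $t$th symbol is a symbol for $W$ paired with a set $S_t\subseteq\{1,\ldots,K\}$ of size less than $h$. Any other symbol causes rejection. For a member, each segment is the intended certificate of $W$, with $S_t=\{j: m_j\mid t\}$. We have just seen that these sets are small enough.

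The verifier draws $j\in\{1,\ldots,K\}$ uniformly, and rewinds its head before each segment. On segment $j$ it runs $W$, ignoring the sets. It rejects if $W$ rejects, accepts before the end of the segment, or tries to read past it. On every other segment it counts modulo $m_j$, and rejects at the first position $t$ that violates
\begin{equation}\label{eq:clock}
j\in S_t\iff m_j\mid t.
\end{equation}
It accepts after the $K$th \$. Members are accepted with probability $1$ in polynomial time.

Now fix $x\notin L$ and a certificate. The verifier spends finite time on each finite segment. If the certificate has at least $K$ occurrences of \$, the verifier therefore halts. It accepts only if $W$ does, which has probability at most $\varepsilon$ for each $j$.

Otherwise, some segment $i\le K$ is infinite, and the verifier cannot accept. Fewer than $h$ values of $j$ satisfy \eqref{eq:clock} throughout this segment, since $h$ such values would all belong to $S_t$ when $t$ is the product of their moduli. The verifier rejects unless it draws one of these values or draws $i$. So it fails to reject with probability at most $h/K\le\varepsilon$.
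\end{proof}

\section{Open questions}\label{sec:open}

A dishonest prover can still make the verifier of Theorem \ref{thm:error} run forever with small probability. Does every language in $\NL$ have a constant-space, constant-randomness verifier that halts against all provers? This question, and that of the power of finite state verifiers with logarithmically many coins, go back to \cite{SY14}. The arguments given here settle neither.

\end{document}
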